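\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb F}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\DeclareMathOperator{\Aut}{Aut}

\title{Maximal curves from finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the maximality theorem of Beelen and Montanucci from the unitary groups to all finite groups of Lie type. The curves of Giulietti--Korchm\'aros, Garcia--G\"uneri--Stichtenoth, Beelen--Montanucci, Ma--Wang and Skabelund are special cases of the resulting construction. For every $q=2^{2t+1}\ge 8$, the group ${}^2F_4(q)$ yields five new $\F_{q^{12}}$-maximal curves, which are cyclic covers of the Suzuki curve. We determine their genera and full automorphism groups. We also prove that no Hermitian curve covers them and that, for $q\ge32$, no curve of the families just named covers them.
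\end{abstract}

\section{Introduction}

A projective, non-singular, absolutely irreducible curve of genus $g$ over $\F_{Q^2}$ is called maximal if it has $Q^2+1+2gQ$ rational points, the largest number allowed by the Hasse--Weil bound. Equivalently, all its Frobenius eigenvalues equal $-Q$. The basic example is the Hermitian curve $\cH_q: x^q+x=y^{q+1}$ over $\F_{q^2}$. Subcovers of maximal curves are maximal \cite[Proposition 6]{La}, so the real problem is to find maximal curves that are not covered by known ones.

The first maximal curve shown not to be a Hermitian subcover was the GK curve of Giulietti and Korchm\'aros \cite{GK}. It has two generalizations, maximal over $\F_{q^{2n}}$ for odd $n\ge3$. Both can be written as
\begin{equation}\label{ggsbm}
x^q+x=y^{q+1},\qquad z^{(q^n+1)/(q+1)}=\frac{y^{q^2}-y}{\ell^{\,q^2-q+1}},
\end{equation}
where $\ell$ is a nonzero $\F_{q^2}$-linear combination of $1,x,y$. If the corresponding line is tangent to $\cH_q$, this is the GGS curve of Garcia, G\"uneri and Stichtenoth \cite{GGS}. Otherwise it is the BM curve of Beelen and Montanucci \cite{BM}. For $n\ge5$ the automorphisms of $\cH_q$ that lift are exactly those fixing the line \cite{GOS,GMP,BM}. Recently Ma and Wang \cite{MW} extended the BM family to even $n$. They also proved that for $q>2$ none of these curves is covered by $\cH_{q^n}$.

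The GK curve has analogues for the other Deligne--Lusztig curves. For $q=2q_0^2\ge8$ a power of $2$, consider the Suzuki curve
$$\cS_q:\ y^q+y=x^{q_0}(x^q+x).$$
Skabelund \cite{Sk} showed that its cover $z^{q-2q_0+1}=x^q+x$ is $\F_{q^4}$-maximal, and he found a similar cover of the Ree curve. As far as we know, no analogue of the GGS or BM curves has been found for these.

In this article we show that all these maximality results are cases of one theorem. To a finite group of Lie type and a Levi subgroup of relative rank one we attach explicit cyclic covers $\cX$ of a Deligne--Lusztig curve, and we prove that they are maximal (Theorem \ref{main}). The group $SU(n,q)$ gives both curves \eqref{ggsbm}, type ${}^2D_n$ gives the Ma--Wang curves, and types ${}^2B_2$ and ${}^2G_2$ give the Skabelund curves. Types ${}^3D_4$ and ${}^2E_6$ give further explicit maximal curves in every characteristic.

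We study type ${}^2F_4$ in detail. It gives the $\F_{q^{12}}$-maximal curves
\begin{equation}\label{xf}
\cX_f:\ \begin{cases} z^{m}=\dfrac{x^q+x}{f^{\,q-2q_0+1}}\\[2mm] y^q+y=x^{q_0}(x^q+x)\end{cases}
\qquad m=q^2-2q_0q+q-2q_0+1,
\end{equation}
where $f$ is any nonzero $\F_q$-linear combination of
$$1,\quad x,\quad y,\quad v=y^{2q_0}+x^{2q_0+1},\quad w=y^2+xv.$$
The starting question of \cite{BM} was which subgroups of $PGU(3,q)$ can be lifted to a maximal curve. For the Suzuki group, the curves $\cX_f$ realize every maximal subgroup other than the subfield subgroups. They form exactly five isomorphism classes, and we determine their full automorphism groups (Theorem \ref{aut}). They are not Hermitian subcovers, Galois or otherwise, and for $q\ge32$ they are not subcovers of any of the earlier families above (Theorem \ref{nocover}).

The proof of maximality does not count points. It finds the cohomology of $\cX$ as a tensor factor in the cohomology of a quotient of a higher-dimensional Deligne--Lusztig variety, where Frobenius has only one eigenvalue. It rests on \cite{DL}, on Lusztig's coordinates for Coxeter varieties \cite{Lu}, and on a unipotent quotient studied by Bonnaf\'e and Rouquier \cite{BR}. The new step is the product decomposition in Proposition \ref{gauss}.

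\section{The curves $\cX$ and $\cX_f$}

Let $k=\overline{\F}_p$. Let $G$ be a simple, simply connected algebraic group over $k$ with a Steinberg endomorphism $F$. Fix an $F$-stable maximal torus $T$ and an $F$-stable Borel subgroup $TU$, with set of simple roots $\Delta$. We parametrize the root groups by maps $x_\beta$, defined over $\F_p$ for the split form of $G$, such that
$$F(x_\alpha(t))=x_{\sigma\alpha}(t^{q(\alpha)}),\qquad F\alpha^\vee=q(\alpha)(\sigma\alpha)^\vee\qquad(\alpha\in\Delta).$$
Here $\sigma$ permutes $\Delta$ and the $q(\alpha)$ are powers of $p$. Choose representatives $\alpha_1,\dots,\alpha_r$ of the $\sigma$-orbits, in any order, and write $x_i=x_{\alpha_i}$. Let $d_i$ be the length of the $i$-th orbit and $q_i$ the product of the $q(\alpha)$ over it. We work over a field $\F_{Q^2}$ whose Frobenius map on the split form of $G$ is a power of $F$. It contains every $\F_{q_i}$.

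Let $J$ be the orbit of $\alpha_r$. Write $U=V\rtimes U_J$, where $U_J$ is the product of the positive root groups with roots in $\mathbb ZJ$, and $V$ is the product of the others. Then
$$\cD^\circ=\{(u,a)\in U_J\times\mathbb G_m:\ F(u)=u\,x_r(a)\}$$
is the Deligne--Lusztig curve of the Levi subgroup of type $J$ \cite[Theorem 2.6]{Lu}. Its smooth projective model $\cD$ is the projective line or a Hermitian, Suzuki or Ree curve.

For $i<r$ let $M_i$ be the quotient of $V$ by the root groups with roots outside $\alpha_i+\mathbb ZJ$. By the commutator formula, $M_i$ is a vector space on which $U_J$ acts linearly by conjugation. Let $E_i\in M_i$ be the image of $x_i(1)$. Call a linear form $\lambda$ on $M_i$ \emph{rational} if $\lambda\circ F^{d_i}=\lambda^{q_i}$ as functions on $V$. The functions $\lambda(uE_i)$ on $\cD$, with $\lambda$ rational, form an $\F_{q_i}$-space $\cV_i$. It contains $1$, and it consists of constants unless $\alpha_i$ is adjacent to $J$.

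Define a twisted version of the Cartan matrix by
$$c_{ji}=\sum_{l=1}^{d_j-1}\langle\alpha_i,F^l\alpha_j^\vee\rangle+
\begin{cases}\langle\alpha_i,\alpha_j^\vee\rangle& i<j,\\ q_j+1& i=j,\\ q_j\langle\alpha_i,\alpha_j^\vee\rangle& i>j.\end{cases}$$
We call integers $m\ge1$ and $e_1,\dots,e_r$ \emph{admissible} if $m\mid Q+1$, $\gcd(m,e_r)=1$, and
\begin{equation}\label{cong}
\sum_{i=1}^r c_{ji}e_i\equiv0\pmod m,\qquad m\ \Big|\ \frac{Q^2-1}{q_j-1}\qquad(1\le j\le r).
\end{equation}
Fix $\varepsilon\ne0$ with $\varepsilon^Q=-\varepsilon$. For admissible integers and arbitrary nonzero $f_i\in\cV_i$, let $\cX$ be the cover of $\cD$ given by
\begin{equation}\label{gen}
\cX:\ z^m=(\varepsilon a)^{e_r}\prod_{i<r}f_i^{-e_i}.
\end{equation}
The elements of $\F_{q_i}^*$ are $m$-th powers in $\F_{Q^2}$. If $m$ is odd, so is $\varepsilon$. Such constants can be dropped from \eqref{gen}.

\begin{remark}\label{known}
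The known families arise as follows. We put $e_0=0$.

(a) Take type ${}^2A_{n-1}$ with $n=2r+1$, and the first $r$ simple roots in their usual order. Then $U_J$ is the group of unitriangular $3\times3$ matrices, and $uE_{r-1}$ is the first row $(1,y,x)$ of $u^{-1}$. The equation of $\cD^\circ$ becomes $x^q+x=y^{q+1}$, $a=y-y^{q^2}$. The congruences are
$$(q^2+1)e_j\equiv e_{j-1}+q^2e_{j+1}\quad(j<r),\qquad (q^2-q+1)e_r\equiv e_{r-1}.$$
With $Q=q^n$, $m=(q^n+1)/(q+1)$ and $e_j=(q^{n-2j}+1)/(q+1)$ we obtain \eqref{ggsbm}. The right-hand side of its second equation has divisor $\sum_{P\in\cH_q(\F_{q^2})}P$ minus $q^2-q+1$ times the line section. For a non-tangent line this is the divisor of the Kummer function in \cite[Proposition 2.1]{BM}.

(b) For types ${}^2B_2$ and ${}^2G_2$, with $q=pq_0^2$, we have $r=1$ and $c_{11}=q-pq_0+1$. With $Q=q^p$, $m=c_{11}$ and $e_1=1$ we obtain the Skabelund curves $z^m=x^q-x$.

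(c) Suppose $G$ is simply laced and $J$ consists of $d$ orthogonal roots. Then $u=\prod_{l=0}^{d-1}x_{\sigma^l\alpha_r}(x^{q^l})$, the curve $\cD$ is the $x$-line, and $a=x^{q^d}-x$. If $\alpha_i$ is $\sigma$-fixed and adjacent to $J$, then $M_i$ has a basis indexed by the subsets $S$ of $\{0,\dots,d-1\}$, which $F$ shifts cyclically. Hence
\begin{equation}\label{multi}
\cV_i=\Big\{\sum_S c_S\prod_{l\in S}x^{q^l}:\ c_{S+1}=c_S^q\Big\}.
\end{equation}
For type ${}^2D_n$ in the usual order we have $r=n-1$ and $d=2$. The congruences are $(q+1)e_j\equiv e_{j-1}+qe_{j+1}$ for $j<r$, and $(q^2+1)e_r\equiv(q+1)e_{r-1}$. For even $n$ take $Q=q^n$, $m=q^n+1$, $e_j=(q^{n-1}-q^{n-1-j})/(q-1)$, and $f_{r-1}$ proportional to $x^q-x$. This gives the Ma--Wang curve
$$z^{q^n+1}=\varepsilon(x^q-x)\Big(\frac{x^{q^2}-x}{x^q-x}\Big)^{(q^{n-1}-1)/(q-1)}.$$
\end{remark}

\begin{remark}\label{exc}
For type ${}^3D_4$ let $\alpha_1$ be the central root. The congruences are $(q+1)e_1\equiv qe_2$ and $(q^3+1)e_2\equiv(q^2+q+1)e_1$. With $Q=q^6$ and $(e_1,e_2)=(q,q+1)$ we obtain
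\begin{equation}\label{d4}
z^{q^4-q^2+1}=(x^{q^3}-x)^{q+1}/f^q,
\end{equation}
where $f\ne0$ is any element of \eqref{multi} with $d=3$, for example $x+x^q+x^{q^2}$.

For type ${}^2E_6$ take the Bourbaki nodes $2,4,1,3$ in this order. The congruences are
\begin{gather*}
(q+1)e_1\equiv qe_2,\qquad (q+1)e_2\equiv e_1+qe_4,\\
(q^2+1)e_3\equiv q^2e_4,\qquad (q^2+1)e_4\equiv(q+1)e_2+e_3.
\end{gather*}
Modulo $q^6-q^3+1$ they are solved by $e_1=q^2(q^2+1)$, $e_2=q(q+1)(q^2+1)$, $e_3=q^2(q^2+q+1)$ and $e_4=(q^2+1)(q^2+q+1)$. With $Q=q^9$ we obtain
\begin{equation}\label{e6}
z^{q^6-q^3+1}=\frac{(x^{q^2}-x)^{e_4}}{(x^q-x)^{e_2}(c_0+c_1x)^{e_3}},\qquad (c_0,c_1)\in\F_{q^2}^2\setminus\{0\}.
\end{equation}
\end{remark}

For the rest of this section let $q=2q_0^2\ge8$, let $m$ be as in \eqref{xf}, and put $m_\pm=q\pm2q_0+1$. Direct computation gives
\begin{equation}\label{arith}
m=(q+1)m_--q,\qquad mm_+=q^3-2q_0q+1,\qquad m\mid q^4-q^2+1.
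\end{equation}
In particular $m$ divides $q^6+1$ and is prime to $|Sz(q)|=q^2(q^2+1)(q-1)$.

\begin{lemma}\label{f4}
The curves $\cX_f$ are curves \eqref{gen} of type ${}^2F_4$, with $\cD=\cS_q$ and $Q=q^6$.
\end{lemma}

\begin{proof}
Let $\gamma,\alpha,\beta,\delta$ be the simple roots along the diagram, with $\gamma,\alpha$ long. Take $\alpha_1=\gamma$ and $\alpha_2=\alpha$, so that $J=\{\alpha,\beta\}$. The map $F$ raises parameters of long root groups to the power $q_0$, and those of short root groups to the power $2q_0$. The congruences are $(q+1)e_1\equiv qe_2$ and $m_-e_2\equiv e_1$. By \eqref{arith}, the integers $m$ and $(e_1,e_2)=(m_-,1)$ are admissible.

In $U_J$ we have $x_\beta(t)x_\alpha(s)=x_\alpha(s)x_\beta(t)x_{\alpha+\beta}(st)x_{\alpha+2\beta}(st^2)$. The last two root groups are central and are interchanged by $F$. For
$$u=x_\alpha(x)\,x_\beta(b)\,x_{\alpha+\beta}(y)\,x_{\alpha+2\beta}(v),$$
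the equation $F(u)=ux_\alpha(a)$ therefore reads
$$b=x^{q_0},\quad a=x^q+x,\quad y=v^{q_0}+x^{q_0+1},\quad v=y^{2q_0}+x^{2q_0+1}.$$
Eliminating $v$ gives the equation of $\cS_q$.

The roots of $M_1$ are $\gamma$, $\gamma+\alpha$, $\gamma+\alpha+\beta$, $\gamma+\alpha+2\beta$ and $\gamma+2\alpha+2\beta$. In these coordinates the last two factors of $u$ send $E_1$ to $(1,0,y,v,y^2)$. The factor $x_\beta(b)$ fixes this vector, because the only structure constant involved is $\pm2$. Finally $x_\alpha(x)$ sends it to $(1,x,y,v,w)$. Since $F^2$ is the $q$-Frobenius, the rational forms are those with coefficients in $\F_q$. So $\cV_1$ is spanned by $1,x,y,v,w$.
\end{proof}

We recall some facts on $\cS_q$; see \cite[Section 12.2]{HKT} and \cite{GKT,Su}. Its genus is $q_0(q-1)$, and it is maximal over $\F_{q^4}$, hence over $\F_{q^{12}}$. Its automorphism group $Sz(q)$ is doubly transitive on the set $\Omega$ of the $q^2+1$ points over $\F_q$. The functions $1,x,y,v,w$ have pole orders $0,q,q+q_0,q+2q_0,m_+$ at the infinite point $P_\infty$. They form a basis of $L(m_+P_\infty)$, and the class of $m_+P_\infty$ is invariant under $Sz(q)$. An involution fixes a single point. This point lies in $\Omega$, and the different exponent of the involution there is $2q_0+2$.

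Up to conjugacy, the maximal subgroups of $Sz(q)$ are the subfield subgroups, the stabilizer of $P_\infty$, the dihedral stabilizer of a pair of points of $\Omega$, and the normalizers $C_\pm\rtimes C_4$ of cyclic groups $C_\pm$ of order $m_\pm$. The group $C_+$ acts freely on $\cS_q$. The group $C_-$ fixes the four points of a place $\Theta$ of degree $4$ and acts freely elsewhere.

Put $D_f=(f)+m_+P_\infty$, and let $\Gamma_f$ be its stabilizer in $Sz(q)$. We identify finite sets of points with reduced divisors.

\begin{proposition}\label{genus}
The divisors $D_f$ form five orbits under $Sz(q)$, represented as follows. Here $O_\pm$ is an orbit of $C_\pm$ in $\Omega$.
$$\begin{array}{c|l|l}
 &D_f&\Gamma_f\\ \hline
1& D_1=m_+P_\infty&\text{stabilizer of }P_\infty,\text{ order }q^2(q-1)\\
2& D_x=(2q_0+1)P_\infty+\sum_{c\in\F_q}(0,c)&\F_q\rtimes\F_q^*\\
3& D_y=(q_0+1)(P_\infty+(0,0))+\sum_{c\in\F_q^*}(c,0)&\text{dihedral, order }2(q-1)\\
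4& O_+&C_+\rtimes C_4\\
5& O_-+q_0\Theta&C_-\rtimes C_4
\end{array}$$
The cover $\cX_f\to\cS_q$ has degree $m$. It is totally ramified over a set $\Sigma$ and unramified elsewhere. In cases 1--4 we have $\Sigma=\Omega$, and $\cX_f$ has genus
$$g_0=\frac{q(q-1)(q^2-2q_0-1)}2.$$
In case 5 we have $\Sigma=\Omega\cup\Theta$, and the genus is $g_0+2(m-1)$.
\end{proposition}

\begin{proof}
The first three divisors are read off from the equation of $\cS_q$. The stabilizer of $P_\infty$ acts on $x$ through all affine maps over $\F_q$, which gives $\Gamma_1$ and $\Gamma_x$. The group $\Gamma_y$ preserves $\{P_\infty,(0,0)\}$, so it has order at most $2(q-1)$.

As $m_\pm$ is prime to $q-1$, the projective action of $C_\pm$ on $L(m_+P_\infty)$ lifts to a nontrivial linear action over $\F_q$. The order of $q$ modulo any divisor $>1$ of $m_\pm$ is $4$. So this module is the sum of a line and an irreducible module of dimension $4$. Hence exactly one $D_f$ is $C_\pm$-invariant. Its stabilizer contains the normalizer of $C_\pm$. It equals this maximal subgroup, since $Sz(q)$ has no orbit of length at most $m_+$.

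For $C_+$ the invariant divisor is one regular orbit. For $C_-$ it is the sum of $i\Theta$ and $j$ regular orbits, with $4i+jm_-=m_+$. Then $j$ is odd, and $3m_->m_+$ forces $j=1$ and $i=q_0$. In both cases the regular orbit has odd length and is preserved by an involution. It therefore meets $\Omega$, and so lies in $\Omega$.

The five orbits together have at least
$$(q^2+1)+q(q^2+1)+\frac{q^2(q^2+1)}2+\frac{q^2(q-1)(m_-+m_+)}4=\frac{q^5-1}{q-1}$$
elements. This is the number of all $D_f$. So the list is complete and $|\Gamma_y|=2(q-1)$.

The function $h=(x^q+x)/f^{m_-}$ has divisor
\begin{equation}\label{divh}
(h)=\Omega-m_-D_f.
\end{equation}
Its nonzero coefficients are among
$$1,\quad -2q_0(q_0-1),\quad -q_0(q-1),\quad -q(2q_0-1),\quad -q^2,\quad -q_0m_-.$$
All are prime to $m$. This follows from \eqref{arith} together with $m\equiv1\pmod{q_0-1}$ and $4m\equiv1\pmod{2q_0-1}$. Kummer theory now gives the ramification and
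$$2g(\cX_f)-2=m\,(2q_0(q-1)-2)+(m-1)|\Sigma|.$$
For $\Sigma=\Omega$ this equals $(q-1)mm_+-q^2-1=2g_0-2$.
\end{proof}

Let $C\cong C_m$ be the Galois group of $\cX_f\to\cS_q$.

\begin{proposition}\label{lift}
An automorphism of $\cS_q$ lifts to $\cX_f$ if and only if it lies in $\Gamma_f$. The normalizer of $C$ in $\Aut(\cX_f)$ is $\Gamma_f\times C$.
\end{proposition}

\begin{proof}
If $\tau$ lifts, then $\Omega-m_-\tau D_f\equiv l(\Omega-m_-D_f)\pmod m$ for some $l$, by \eqref{divh}. Since $2m_+<q^2+1$, some point of $\Omega$ occurs in neither $D_f$ nor $\tau D_f$. Hence $l\equiv1$ and $\tau D_f\equiv D_f\pmod m$. As $m_+<m$, we get $\tau D_f=D_f$.

Conversely, $\tau\in\Gamma_f$ multiplies $h$ by an element of $\F_q^*$, which equals $c^m$ for a unique $c\in\F_q^*$. The lifts $z\mapsto cz$ form a copy of $\Gamma_f$ commuting with $C$.
\end{proof}

We next show that the curves $\cX_f$ are not subcovers of the earlier families. The plan is that of \cite{MW}: on a covering curve, relations of low degree become identities, and these contradict L\"uroth's theorem. To carry it out for covering curves other than the Hermitian one, we use the classical determinant criterion for rational interpolation.

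\begin{lemma}\label{interp}
Let $\cW\to\cY$ be a Galois cover of degree $n$ over $k$, with $k(\cW)=k(\cY)(\zeta)$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The function $\zeta^n$ lies in $k(\cY)$ and has at least $N\ge1$ simple zeros.
\item[(b)] $\cW=\cS_b$ with $b=2b_0^2$, the curve $\cY$ is the $x$-line, $\zeta=v$ and $N=b_0+1$.
\end{enumerate}
Then every $\phi\in k(\cW)$ equals $R(\zeta)$ for some $R\in k(\cY)(Z)$ of degree at most $2\deg(\phi)/N$ in $Z$.
\end{lemma}

\begin{proof}
The Galois group consists of the maps $\gamma_c:\zeta\mapsto c\zeta$ in case (a), and $\gamma_c:\zeta\mapsto\zeta+c$ in case (b). After a M\"obius transformation we may assume that $\phi$ is regular at the ramification points.

In case (a), $\zeta$ is a local parameter at $N$ points. At each of them $\gamma_c\phi=\sum_{l\ge0}c^l\phi_l$, where $\phi_l$ is independent of $c$ and vanishes to order at least $l$. In case (b), $t=v/w$ is a local parameter at $P_\infty$, and
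$$\gamma_ct=t\,\frac{1+c/v}{1+cx/w+c^{2b_0}/w}.$$
Here $1/v$ and $x/w$ vanish to order at least $N$, and $1/w$ to order at least $2b_0N$. So the same expansion holds at $P_\infty$, with $\phi_l$ vanishing to order at least $lN$.

Let $s=\lfloor2\deg(\phi)/N\rfloor+1$. We may assume $s\le n$, since $\phi$ is a polynomial in $\zeta$ of degree less than $n$. It suffices to show that the $2s$ functions $\zeta^j,\zeta^j\phi$ with $0\le j<s$ are linearly dependent over $k(\cY)$. If they are not, the matrix of their conjugates has rank $2s$. After column operations, some $2s\times2s$ determinant with rows $(c^j,\ c^j\gamma_c\phi)_{0\le j<s}$ is then nonzero.

This determinant has at most $2s\deg\phi$ poles. Expand it by multilinearity. A term $\phi_{l_0}\cdots\phi_{l_{s-1}}$ can occur only if the numbers $j+l_j$ are distinct and at least $s$, and then $\sum l_j\ge s^2$. So the determinant has at least $Ns^2>2s\deg\phi$ zeros, a contradiction.
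\end{proof}

\begin{theorem}\label{nocover}
There is no nonconstant morphism over $\overline{\F}_2$ from a Hermitian curve to $\cX_f$. If $q\ge32$, there is also none from a Suzuki, GK, GGS, BM, Ma--Wang or Skabelund curve, with any parameters.
\end{theorem}

\begin{proof}
Let $\cW$ be one of these curves, with parameter $b$ in place of $q$. Lemma \ref{interp} applies with the following data.
$$\begin{array}{c|ccccc}
\cW&\cH_b&\cS_b&\text{Ma--Wang}&\text{GK, GGS, BM}&\text{Skabelund}\\ \hline
\cY&\mathbb P^1&\mathbb P^1&\mathbb P^1&\cH_b&\cS_b\\
N&b+1&b_0+1&b^2-b&b^3-b&b^2
\end{array}$$
For $\cH_b$ we use the Fermat model, and $2g(\cW)-2<nN$. For the Ma--Wang curve we change the Kummer generator, using that $e_r$ is prime to the degree. In the last three cases there are $b^2+1$, $b^3+1$ and $b^2+1$ branch points. The Hurwitz formula gives $2g(\cW)-2\le3nN$ in all five cases. Under our assumptions, therefore,
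$$2g(\cW)-2\le(q_0-1)nN.$$

Suppose that $\cW$ covers $\cX_f$. As $\cW$ is defined over $\F_2$, we may assume that the cover is separable, of degree $d$. Since $2g(\cX_f)-2>(q-2)mm_+$ and $q-2=2(q_0^2-1)$, the Hurwitz formula gives
$$\frac{2dmm_+}{N}<\frac{2(q_0-1)n}{q-2}=\frac n{q_0+1}.$$
So each $\phi\in L(m_+P_\infty)\otimes k$, viewed on $\cW$, equals $R_\phi(\zeta)$ with $\deg R_\phi<n/(q_0+1)$.

A nonzero element of $k(\cY)(Z)$ of degree less than $n$ does not vanish at $\zeta$. As $q_0+1\ge3$, the map $\phi\mapsto R_\phi$ is therefore $k$-linear. Considering a general $\phi$, we see that the pole divisors of all $R_\phi$ are bounded by one divisor of degree less than $n/(q_0+1)$. Hence the relations
$$w=y^2+xv,\qquad y=v^{q_0}+x^{q_0+1},\qquad v=w^{q_0}+x^{q_0}y,$$
which have degree at most $q_0+1$, also hold for $R_x,R_y,R_v,R_w$. They imply the equation of $\cS_q$. By L\"uroth's theorem $R_x$ and $R_y$ do not depend on $Z$. Thus $k(\cS_q)\subset k(\cY)$. This is impossible if $\cY=\mathbb P^1$, which settles the first three cases.

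In the last two cases $\cY$ does not cover $\cX_f$, by what we just proved. So $k(\cY)k(\cX_f)$ is a nontrivial subextension of $k(\cW)/k(\cY)$, and it ramifies at the $N$ simple zeros. These must lie over $\Sigma$. Hence
$$N\le|\Sigma|\,\frac{g(\cY)-1}{g(\cS_q)-1}<(2q_0+1)\,g(\cY).$$
If $\cY=\cH_b$, then $N=2(b+1)g(\cY)$. So $b<q_0$ and $g(\cY)<g(\cS_q)$, a contradiction. If $\cY=\cS_b$, then $N>2b_0g(\cY)$. So $b\le q$, which forces $k(\cY)=k(\cS_q)$. But then $\cW$ has degree $m_-<m$ over $\cS_q$, again a contradiction.
\end{proof}

\section{$\cX$ is $\F_{Q^2}$-maximal}

We return to the general setting of \eqref{gen}. We use compactly supported $\ell$-adic cohomology over $k$, and Frobenius always refers to $\F_{Q^2}$. For a character $\chi$ of $\F_{Q^2}^*$ and an invertible function $h$, let $\cL_\chi(h)$ be the Kummer sheaf with trace function $\chi\circ h$. Let $\psi$ be the canonical additive character of $\F_{Q^2}$, and put $\mathfrak g(\chi)=\sum_{t\ne0}\chi(t)\psi(t)$.

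Until the proof of Theorem \ref{main}, we assume that $\chi$ has order exactly $m$ and that
\begin{equation}\label{nonzero}
e_i\not\equiv0\pmod m\qquad\text{for all }i.
\end{equation}
We also allow $G$ to be replaced by the derived subgroup of an $F$-stable standard Levi subgroup whose simple roots include $J$. Such a group is again simply connected.

The $\F_{q_i}$-cover $t=\xi^{q_i}-\xi$ of $\mathbb G_m$ decomposes into the Artin--Schreier sheaves of the characters $\psi(ct)$, $c\in\F_{q_i}$. By \eqref{cong}, $\chi$ is trivial on $\F_{q_i}^*$. The cohomological description of Gauss sums \cite[Sommes trig., \S4]{De} thus shows that
$$W_i=H_c^*\big(\mathbb A^1\setminus\F_{q_i},\ \cL_{\chi^{e_i}}(\xi^{q_i}-\xi)\big)$$
lies in degree $1$, has dimension $q_i-1$, and has $-\mathfrak g(\chi^{e_i})$ as its only Frobenius eigenvalue.

Let $s_i$ be the reflection in $\alpha_i$. Let $n_i$ be its representative coming from $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in SL_2$. Put $s=s_1\cdots s_r$ and $\dot s=n_1\cdots n_r$, and let $B^-=TU^-$ be the opposite Borel subgroup. The Deligne--Lusztig varieties
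$$X=\{gB^-:g^{-1}F(g)\in B^-sB^-\},\qquad Y=\{gU^-:g^{-1}F(g)\in U^-\dot sU^-\}$$
form a $G^F$-equivariant $T^{sF}$-torsor $Y\to X$. A character $\theta$ of $T^{sF}$ thus defines a rank one sheaf $\mathcal F_\theta$ on $X$.

Choose $n$ such that $(sF)^n$ is a power map $t\mapsto t^\kappa$ on $T$, with $\kappa\equiv1\pmod m$, and put $\mathrm{Nm}=1+sF+\dots+(sF)^{n-1}$. The character $\theta$ is called \emph{non-singular} if $\theta\circ\mathrm{Nm}\circ\gamma^\vee$ is nontrivial on $\F_\kappa^*$ for every coroot $\gamma^\vee$. We use the following published results.

\begin{enumerate}
\item[(L)] The map $g\mapsto gB^-$ identifies
$$\{g\in U:\ g^{-1}F(g)=x_1(a_1)\cdots x_r(a_r),\ a_1\cdots a_r\ne0\}$$
with $X$. In particular $X$ is affine. See \cite[Corollary 2.5, Theorem 2.6]{Lu} and \cite[Theorem 3.1]{BR}.
\item[(DL)] If $X$ is affine and $\theta$ is non-singular, then $H^i_c(X,\mathcal F_\theta)=0$ for $i\ne r$. For a reductive group with connected centre, $H^r_c(X,\mathcal F_\theta)$ is moreover irreducible. See \cite[Proposition 5.16, Theorem 6.8, Corollary 9.9]{DL}, and \cite[\S11]{DL} for the Suzuki and Ree groups.
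\end{enumerate}

The first lemma explains the congruences in \eqref{cong}. Put $\cL=\cL_\chi(a_1^{e_1}\cdots a_r^{e_r})$.

\begin{lemma}\label{theta}
The sheaf $\cL$ on $X$ is isomorphic to $\mathcal F_\theta$ for a non-singular $\theta$. The resulting action of $G^F$ on $H_c^*(X,\cL)$ commutes with Frobenius. Its restriction to $U^F$ is the action coming from the $U^F$-invariance of the $a_i$.
\end{lemma}

\begin{proof}
Put $\eta=\sum e_i\alpha_i$ and $\beta_j=s_1\cdots s_{j-1}\alpha_j$. The simple coroots are a basis of the cocharacter lattice, so we can define a character $\nu$ of $T$ by its values on them. Set
$$\langle\nu,\alpha_j^\vee\rangle=e_j+\sum_{i<j}e_i\langle\alpha_i,\alpha_j^\vee\rangle.$$
Induction gives $\nu\circ s_1\cdots s_j=\nu-\sum_{i\le j}e_i\alpha_i$. Hence
$$\langle\nu,\beta_j^\vee\rangle=e_j,\qquad \nu\circ s=\nu-\eta.$$
Since $p\nmid m$, we can choose the values on the remaining simple coroots so that
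\begin{equation}\label{step}
\langle\nu-\eta,F^l\alpha_j^\vee\rangle\equiv\langle\nu,F^{l-1}\alpha_j^\vee\rangle\pmod m
\end{equation}
for $1\le l<d_j$. As $F^{d_j}\alpha_j^\vee=q_j\alpha_j^\vee$, the right side minus the left side, summed over $1\le l\le d_j$, equals $\sum_ic_{ji}e_i$. By \eqref{cong}, the congruence \eqref{step} holds for $l=d_j$ as well. Therefore
$$\nu-\nu\circ sF=m\mu$$
for some character $\mu$ of $T$.

In $SL_2$ one checks that $x_i(a)\in U^-\alpha_i^\vee(a)n_iU^-$. Since $s_1\cdots s_r$ is reduced, it follows that $x_1(a_1)\cdots x_r(a_r)\in U^-\prod\beta_i^\vee(a_i)\,\dot s\,U^-$. So $Y$ consists of the cosets $g\tau U^-$, with $g$ as in (L) and $\tau\in T$ satisfying
$$\tau\cdot sF(\tau)^{-1}=\prod_i\beta_i^\vee(a_i).$$
Applying $\nu$ gives $\mu(\tau)^m=\prod a_i^{e_i}$. Thus the Kummer cover $z^m=\prod a_i^{e_i}$ of $X$ is the push-out $(Y\times\mu_m)/T^{sF}$ of $Y$ along $\mu$, where $\mu_m$ denotes the $m$-th roots of unity. Hence $\cL\cong\mathcal F_\theta$, where $\theta$ is $\mu$ followed by a faithful character of $\mu_m$. The Frobenius of this cover is induced by a power of $F$ on $Y$ and the identity on $\mu_m$, so it commutes with $G^F$. The group $U^F$ fixes $z$.

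It remains to show that $\theta$ is non-singular. We have $m\,\mu\circ\mathrm{Nm}=(1-\kappa)\nu$. So we must show that $\langle\nu,\gamma^\vee\rangle\not\equiv0\pmod m$ for all roots $\gamma$. The map $sF$ permutes the coroots up to powers of $p$, and it preserves $\nu$ modulo $m$. By \eqref{nonzero}, it suffices to find some $\beta_j^\vee$ in each orbit.

On the real cocharacter space, $F$ is a positive multiple of the isometry $\phi$ that permutes the unit vectors along the simple coroots according to $\sigma$. Suppose $s\phi(y)=y$. Then $y-\phi(y)$ is a combination of the unit vectors along $\alpha_1^\vee,\dots,\alpha_r^\vee$, and its coefficients sum to zero over each $\sigma$-orbit. So $y=\phi(y)=s(y)$. As the $\alpha_i^\vee$ are independent, every $s_i$ fixes $y$. By $\phi$-invariance every simple reflection fixes $y$, so $y=0$.

The unit vectors along the coroots of an orbit therefore sum to zero. Thus the orbit contains a positive coroot $\gamma^\vee$ whose predecessor is negative. Since $F$ preserves signs, $s^{-1}\gamma$ is negative. Hence $\gamma$ is one of the $\beta_j$.
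\end{proof}

\begin{lemma}\label{scalar}
The space $H=H_c^*(X,\cL)$ lies in degree $r$, and its only Frobenius eigenvalue is $\prod_{i=1}^r(-\mathfrak g(\chi^{e_i}))$.
\end{lemma}

\begin{proof}
The first claim is (DL). Let $U'$ be the product of the non-simple positive root groups, and let $\xi_i$ be the $\alpha_i$-coordinate on $U/U'$. As in \cite[Section 3]{BR}, (L) shows that
$$U'^F\backslash X=\prod_{i=1}^r(\mathbb A^1\setminus\F_{q_i}),\qquad a_i=\xi_i^{q_i}-\xi_i.$$
So $H^{U'^F}=W_1\otimes\dots\otimes W_r$. This space is nonzero and has only the stated eigenvalue.

Embed $G$, compatibly with $F$, as the derived subgroup of a reductive group $\widetilde G$ with connected centre. Let $\widetilde T\supset T$ be its maximal torus. An extension of $\theta$ to $\widetilde T^{sF}$ is still non-singular, and it defines the same sheaf on the same variety $X$. By (DL), $H$ is the restriction of an irreducible module for $\widetilde G^F=G^F\widetilde T^F$. By Clifford's theorem, the irreducible constituents of $H$ are conjugate under $\widetilde T^F$. This group normalizes $U'^F$, so every constituent has a nonzero $U'^F$-fixed vector.

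By Lemma \ref{theta}, each nonzero generalized eigenspace of Frobenius is a $G^F$-submodule. It therefore meets $H^{U'^F}$ nontrivially, and the lemma follows.
\end{proof}

We now take a different quotient of $X$, in which the curve $\cD$ appears.

\begin{proposition}\label{gauss}
Let $\cD'\subset\cD^\circ$ be the complement of the zeros of the $f_i$, and put $h=a^{e_r}\prod_{i<r}f_i^{-e_i}$. Then $H_c^*(\cD',\cL_\chi(h))$ lies in degree $1$, and all its Frobenius eigenvalues equal $-\mathfrak g(\chi^{e_r})$.
\end{proposition}

\begin{proof}
In (L) write $g=vu$ with $v\in V$ and $u\in U_J$. The defining equation becomes
$$F(u)=u\,x_r(a_r),\qquad v^{-1}F(v)=b:=u\,x_1(a_1)\cdots x_{r-1}(a_{r-1})\,u^{-1}.$$
By Lang's theorem, $X$ is a $V^F$-torsor over $\cD^\circ\times\mathbb G_m^{r-1}$.

Let $\lambda_i$ be a rational form defining $f_i$, and put $\xi_i=\lambda_i(v)$. We have
$$v^{-1}F^{d_i}(v)=b\,F(b)\cdots F^{d_i-1}(b).$$
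For $0<l<d_i$, the element $F^l(b)$ is $U_J$-conjugate to a product of elements of the root groups of the $\sigma^l\alpha_j$, $j<r$. None of these roots is $\alpha_i$, so $\lambda_i(F^l(b))=0$. Also $\lambda_i(b)=a_if_i$. Hence
\begin{equation}\label{key}
\xi_i^{q_i}-\xi_i=a_if_i\qquad(i<r).
\end{equation}
Let $Z$ be the cover of $\cD^\circ\times\mathbb G_m^{r-1}$ defined by \eqref{key}. It is a torsor under $\Lambda=\prod_{i<r}\F_{q_i}$, and it is the push-out of $X$ along $(\lambda_i):V^F\to\Lambda$. So $H_c^*(Z,\cL)$ embeds in a direct sum of $|\Lambda|$ copies of $H$, compatibly with degrees and with Frobenius.

Over a zero of some $f_i$, the fibre of $Z\to\cD^\circ$ has a direct factor $\mathbb G_m$ with coordinate $a_i$. On it $\cL$ is a nontrivial Kummer sheaf, so the fibre has no cohomology. Over $\cD'$ we can solve \eqref{key} for the $a_i$. There $Z$ is the product $\cD'\times\prod_{i<r}(\mathbb A^1\setminus\F_{q_i})$, and
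$$\prod_{i\le r}a_i^{e_i}=h\cdot\prod_{i<r}(\xi_i^{q_i}-\xi_i)^{e_i}.$$
Excision and the K\"unneth formula give
$$H_c^*(Z,\cL)=H_c^*(\cD',\cL_\chi(h))\otimes W_1\otimes\dots\otimes W_{r-1}.$$
The $W_i$ are nonzero, so the result follows from Lemma \ref{scalar}.
\end{proof}

\begin{theorem}\label{main}
Let $(G,F)$ be of any Lie type, and suppose that $\cD$ is $\F_{Q^2}$-maximal. Then for all admissible $m,e_1,\dots,e_r$ and all nonzero $f_i\in\cV_i$, the curve $\cX$ in \eqref{gen} is absolutely irreducible and $\F_{Q^2}$-maximal.
\end{theorem}

\begin{proof}
Let $\chi\ne1$ satisfy $\chi^m=1$, and put $\chi'=\chi^{e_r}$. Then $\chi'\ne1$. To reach the setting above, replace $m$ by the order of $\chi$, and delete the $\sigma$-orbit of every $\alpha_i$ with $\chi^{e_i}=1$. The remaining congruences \eqref{cong} still hold for the smaller group. The curve $\cD$ and the remaining $f_i$ are unchanged, and so is the sheaf $\cL_\chi(h)$ on a dense open set. Thus Proposition \ref{gauss} applies.

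In particular $H^2_c(\cD',\cL_\chi(h))=0$, so $\cL_\chi(h)$ is not geometrically constant. As this holds for every $\chi\ne1$ with $\chi^m=1$, the curve $\cX$ is absolutely irreducible.

The character $\chi'$ is trivial on $\F_Q^*$, because $m\mid Q+1$. The sum $\sum_{c\in\F_Q^*}\psi(ct)$ equals $Q-1$ for $t\in\varepsilon\F_Q^*$, and $-1$ for other $t\neq0$. Hence $\mathfrak g(\chi')=Q\chi'(\varepsilon)$. The factor $\varepsilon^{e_r}$ in \eqref{gen} multiplies the eigenvalues by $\chi'(\varepsilon)$. So all eigenvalues on $H_c^1(\cD',\cL_\chi(\varepsilon^{e_r}h))$ equal $-Q\chi'(\varepsilon^2)=-Q$.

Finally, $H^1(\cX)$ is the direct sum of $H^1(\cD)$ and of quotients of these spaces. So all Frobenius eigenvalues of $\cX$ equal $-Q$.
\end{proof}

By Remark \ref{known}, the theorem contains the maximality of the GK, GGS, BM, Ma--Wang and Skabelund curves. Lemma \ref{f4} and Remark \ref{exc} give the following.

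\begin{corollary}\label{max}
For every $q=2q_0^2\ge8$, all curves $\cX_f$ are $\F_{q^{12}}$-maximal. For every prime power $q$, the curves \eqref{d4} are $\F_{q^{12}}$-maximal and the curves \eqref{e6} are $\F_{q^{18}}$-maximal.
\end{corollary}

\section{The full automorphism group of $\cX_f$}

Let $m$ be as in \eqref{xf} again. Let $A$ be the automorphism group of $\cX_f$ over $k$, and let $A_0=\Gamma_f\times C$ be the normalizer of $C$. We show that $A=A_0$. Write $g=g(\cX_f)$, and view $\Sigma$ as a subset of $\cX_f$. It is the fixed point set of every nontrivial element of $C$. Note that $m\ge q^2/2+5$, so $|\Sigma|<2m$.

As in \cite[Section 4]{BM}, we begin with the fact that a maximal curve has $p$-rank zero.

\begin{lemma}\label{stab}
The group $A_0$ is the stabilizer of the set $\Sigma$. It contains the stabilizer $A_P$ of every $P\in\Sigma$.
\end{lemma}

\begin{proof}
By Corollary \ref{max}, $\cX_f$ has $2$-rank zero, so an involution has only one fixed point \cite[Lemma 11.129]{HKT}. The pointwise stabilizer of $\Sigma$ therefore has odd order, and so it is cyclic \cite[Theorem 11.49]{HKT}. Thus $C$ is characteristic in it, which proves the first claim. In particular, $A_0$ contains the centralizer of each nontrivial element of $C$.

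Write $q=2^e$. We claim that $2$ has order $12e$ modulo $m$. The order is $12e/j$ for some $j$, and $j\le6$ since $m>q^2/2$. By \eqref{arith}, $m$ divides neither $q^6-1$ nor $q^4-1$, so $j\in\{1,5\}$. If $j=5$, then $2^{6e/5}\equiv2^{6e}\equiv-1\pmod m$, which contradicts $m>q^2/2$. This proves the claim.

Now $A_P$ is the semidirect product of a normal $2$-group $A_1$ and a cyclic group of odd order \cite[Theorem 11.49]{HKT}. The cyclic group can be chosen to contain $C$, and then it lies in $A_0$. The group $C$ acts freely by conjugation on $A_1\setminus A_0$. Hence $[A_1:A_1\cap A_0]\equiv1\pmod m$. By the claim, this index is $1$ or at least $q^{12}$. Stichtenoth's bound $|A_1|\le4pg^2/(p-1)^2$ \cite[Theorem 11.78]{HKT} gives $|A_1|\le8g^2<q^{12}$. So $A_1\subset A_0$.
\end{proof}

\begin{theorem}\label{aut}
For every $q=2q_0^2\ge8$ and every $f$, we have $\Aut(\cX_f)=\Gamma_f\times C_m$. The curves $\cX_f$ form exactly five isomorphism classes, both over $\F_{q^{12}}$ and over $k$. Every maximal subgroup of $Sz(q)$ that is not a subfield subgroup is the group of liftable automorphisms for some $\cX_f$.
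\end{theorem}

\begin{proof}
Let $j=[A:A_0]$, the number of translates of $\Sigma$ under $A$. Since $m$ is prime to $|\Gamma_f|$, every element of $A_0$ of order dividing $m$ lies in $C$. So a nontrivial element of $C$ that preserves $\gamma\Sigma$ lies in $\gamma C\gamma^{-1}$, and comparing fixed points gives $\gamma\Sigma=\Sigma$. Thus $C$ acts freely on the other translates, and $j\equiv1\pmod m$.

Distinct translates are disjoint. Indeed, if $P\in\Sigma\cap\gamma\Sigma$, then $\gamma C\gamma^{-1}\subset A_P\subset A_0$, so $\gamma\in A_0$. Let $d_P$ denote the different exponent of $\cX_f\to\cX_f/A$ at $P$. The Hurwitz formula gives
$$2g-2\ \ge\ j\Big(-2|A_0|+\sum_{P\in\Sigma}d_P\Big).$$
The support of $D_f$ is a proper invariant subset of $\Sigma$, so $A_0$ has at least two orbits on $\Sigma$. Hence $\sum_{P\in\Sigma}(|A_P|-1)\ge2|A_0|-|\Sigma|$.

Moreover, $\Gamma_f$ contains an involution. By transitivity of the different, its lift of order $2$ has different exponent $m(2q_0+1)+1$ at its fixed point, which lies in $\Sigma$. So the higher ramification groups contribute at least $m(2q_0+1)\ge5m$ to $\sum d_P$. The bracket above therefore exceeds $3m$. On the other hand,
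$$2g-2<m\,(2q_0(q-1)+|\Sigma|)<3m^2.$$
Thus $j<m$, and so $j=1$.

By \eqref{divh}, divisors $D_f$ in the same $Sz(q)$-orbit give curves that are isomorphic over $\F_q$. The five groups in Proposition \ref{genus} have distinct orders, so different orbits give curves that are not isomorphic over $k$. The last assertion follows from Propositions \ref{genus} and \ref{lift}.
\end{proof}

\begin{remark}
For $q=8$ we have $m=37$, and the five curves are maximal over $\F_{2^{36}}$. Four have genus $1652$, with $448m$, $56m$, $14m$ and $52m$ automorphisms. The fifth has genus $1724$ and $20m$ automorphisms.
\end{remark}

\begin{remark}
We do not prove a converse to Theorem \ref{main}. We have also not decided the second part of Theorem \ref{nocover} for $q=8$, nor which of the curves \eqref{d4} and \eqref{e6} are Hermitian subcovers.
\end{remark}

\end{document}
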